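\documentclass{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defn*}{Definition}

\newcommand{\G}{\Gamma}
\renewcommand{\L}{\Lambda}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\az}{alph}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}

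\title{Embeddings into coherent partially commutative groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the embedding problem for coherent partially commutative (right-angled Artin) groups. We give a condition on graphs, a variant of Hall's marriage condition, which holds exactly when a given partially commutative group embeds in a given coherent one, and we show that deciding it is NP-complete. We also describe all the subgroups of each coherent partially commutative group, and give an algorithm which decides whether an arbitrary finitely presented group, given with a solution to its word problem, is one of them.
\end{abstract}

\section{Introduction}

Partially commutative groups have very simple presentations and very complicated subgroups. They contain the fundamental groups of all compact special cube complexes \cite{HW}, and the isomorphism problem for their finitely presented subgroups can be unsolvable \cite{Br}. There are now many ways to embed a group in \emph{some} partially commutative group. Much less is known about which groups embed in a \emph{given} one, even among groups which are themselves partially commutative.

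Let $\G$ be a finite simple graph with vertex set $X$. The \emph{partially commutative (pc) group} $\GG(\G)$ is generated by $X$, subject to the relations that adjacent vertices commute. We write $\L\le\G$ if $\L$ is isomorphic to an induced subgraph of $\G$, and otherwise call $\G$ \emph{$\L$ free}. A graph is \emph{chordal} if it is $C_n$ free for all $n\ge4$, where $C_n$ is the cycle of length $n$. Droms \cite{D1} proved that $\GG(\G)$ is coherent, that is, all its finitely generated subgroups are finitely presented, if and only if $\G$ is chordal.

\begin{question}[cf.\ \cite{CSS,KK}]\label{q:1}
Which groups embed in $\GG(\G)$? In particular, can one tell from the graphs $\L$ and $\G$, by a combinatorial condition or by an algorithm, whether $\GG(\L)$ embeds in $\GG(\G)$?
\end{question}

Kim and Koberda \cite{KK} approached this question through the \emph{extension graph} $\G^e$. Its vertices are the conjugates in $\GG(\G)$ of the vertices of $\G$, and two of them are joined if they commute. They proved that $\L\le\G^e$ implies $\GG(\L)\le\GG(\G)$. They also proved the converse when $\G$ is triangle-free or $\L$ is a forest, and their \emph{Extension Graph Conjecture} asserted it in general. The condition $\L\le\G^e$ is decidable, by a theorem of Casals-Ruiz \cite{CR}.

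Casals-Ruiz, Duncan and Kazachkov \cite{CDK}, building on \cite{D2}, proved the conjecture for those chordal graphs $\G$ which contain no induced path with three edges. However, they disproved it for a pair of chordal graphs with five and six vertices, by means of an embedding which sends one generator to a product of two. Further embeddings of this kind, and further obstructions, appear in \cite{LL,Ka}. Recently Abgrall, Gurieva and Horbez \cite{AGH} characterised, for $C_4$ free $\G$, the groups $\GG(\L)$ which embed in some graph product of free abelian groups over $\G$, and showed that this is decidable. There the ranks of the vertex groups may be as large as one likes, and they leave open the problem of embedding in $\GG(\G)$ itself.

In this paper we answer Question \ref{q:1} for all coherent groups $\GG(\G)$. A \emph{clique} is a set, possibly empty, of pairwise adjacent vertices. The \emph{closure} $\cl(\sigma)$ of a clique $\sigma$ is the intersection of the maximal cliques which contain it.

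\begin{defn*}
Let $\varphi$ assign to each vertex $v$ of $\L$ a set $\varphi(v)$ of vertices of $\G$, and write $\varphi(T)=\bigcup_{v\in T}\varphi(v)$. Then $\varphi$ is a \emph{Hall map} from $\L$ to $\G$ if the following hold for every maximal clique $K$ of $\L$.
\begin{enumerate}
\item[(H1)] $\varphi(K)$ is a clique, and $|\varphi(T)|\ge|T|$ for all $T\subseteq K$.
\item[(H2)] If $K'\neq K$ is a maximal clique of $\L$, then $|\varphi(T)\setminus\cl(\varphi(K\cap K'))|\ge|T|$ for all $T\subseteq K\setminus K'$.
\end{enumerate}
\end{defn*}

\begin{thm*}
Let $\G$ be a chordal graph.
\begin{enumerate}
\item $\GG(\L)$ embeds in $\GG(\G)$ if and only if $\L$ is chordal and there is a Hall map from $\L$ to $\G$.
\item There is an algorithm which, given $\G$, a finite presentation of a group $G$ and a solution to the word problem in $G$, decides whether $G$ embeds in $\GG(\G)$.
\end{enumerate}
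\end{thm*}

In Section \ref{sec:sub} we describe all the subgroups of $\GG(\G)$, for chordal $\G$, as fundamental groups of graphs of abelian groups which satisfy a linear condition. The condition is similar in spirit to the criterion of Merladet Urig\"uen and Minasyan \cite{MM} for such groups to have virtual retractions onto cyclic subgroups.

In Section \ref{sec:hall} we deduce the first part of the theorem. For chordal $\L$ the criterion is valid whenever $\G$ is $C_4$ free, so it settles the problem left in \cite{AGH} for coherent $\GG(\L)$. We do not treat non-chordal $\L$ in that setting. Induced subgraphs of $\G^e$ correspond to Hall maps whose values are single vertices, and this allows us to decide which chordal graphs satisfy the Extension Graph Conjecture. We also show that the embedding problem for coherent pc groups is NP-complete, and that for the pair of groups in \cite{CDK} every embedding is distorted.

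The second part of the theorem is proved in Section \ref{sec:alg}. The solution to the word problem cannot be omitted, since triviality of finitely presented groups is undecidable. For free and limit groups, recognition algorithms of this kind are due to Groves and Wilton \cite{GW}, and like them we combine the word problem with an algorithm for solving equations. An embedding into a coherent pc group can be confirmed by folding \cite{KWM}; the difficulty is to certify that none exists. We read off the edge groups of a hypothetical splitting of $G$ from its Alexander invariant. From them we construct a test for injectivity which takes place in a finite quotient of the target.

\section{Preliminaries}

\subsection{Partially commutative groups}

For $Y\subseteq X$ let $\GG(Y)$ be the subgroup generated by $Y$; it is a retract of $\GG(\G)$. Let $\lk(Y)$ be the set of vertices outside $Y$ which are adjacent to all of $Y$. For a clique $\sigma$ put $\st(\sigma)=\sigma\cup\lk(\sigma)$. This is the union of the maximal cliques containing $\sigma$, and $\cl(\sigma)$ consists of those vertices of $\st(\sigma)$ which are adjacent to all the others. A clique is \emph{singular} if it is an intersection of two or more distinct maximal cliques. Equivalently, it equals its closure and is not maximal.

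Let $\ab:\GG(\G)\to\ZZ^X$ be the abelianisation. For a clique $\kappa$ we use $\ab$ to identify $\GG(\kappa)$ with $\ZZ^\kappa\le\ZZ^X$. The \emph{support} $\supp S$ of $S\subseteq\ZZ^X$ is the set of coordinates at which some member of $S$ is non-zero. We write $\az(g)$ for the set of vertices which occur in a reduced word for $g$. We use the following known results.

\begin{itemize}
\item \emph{The Centraliser Theorem} \cite{Sv}. A cyclically reduced element $g$ is a product of non-zero powers of its \emph{pure factors} $p_1,\dots,p_k$. These are not proper powers, and the sets $\az(p_i)$ are the components of the complement of the graph induced on $\az(g)$. The centraliser of $g$ is $\langle p_1\rangle\times\dots\times\langle p_k\rangle\times\GG(\lk(\az(g)))$.
\item \emph{Kim and Koberda's theorem} \cite{KK}. If $\L$ is a finite induced subgraph of $\G^e$ then, for some $n\ge1$, the map $v\mapsto v^n$ embeds $\GG(\L)$ in $\GG(\G)$.
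\item Pc groups are residually torsion-free nilpotent \cite{DK}.
\item It is decidable, uniformly in $\G$, whether a finite system of equations has a solution in $\GG(\G)$ in which the variables have prescribed images under a given homomorphism to a finite group. This is a special case of the theorem of Diekert and Muscholl on equations with normalised regular constraints \cite{DM}; see also \cite{DJKT}.
\end{itemize}

\subsection{Graphs of groups}

We follow \cite{Se}. A graph of groups $\cG$ has vertex groups $M_v$ and, for each edge $e$, oriented from $u$ to $v$ say, a group $C_e$ with injections $\alpha_e:C_e\to M_u$ and $\omega_e:C_e\to M_v$. Its \emph{path group} $\Pi$ is generated by the $M_v$ and the edges, with relations $e^{-1}\alpha_e(c)e=\omega_e(c)$. The fundamental group $\pi_1(\cG)\le\Pi$ consists of the closed paths $m_0e_1^{\pm1}m_1\cdots e_n^{\pm1}m_n$ at a base vertex. Such a path is \emph{reduced} if it has no subword $e^{-1}\alpha_e(c)e$ or $e\,\omega_e(c)e^{-1}$.

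We fix a maximal tree, and let $g_v$ be the path in it from the base vertex to $v$. Killing the edges of this tree retracts $\Pi$ onto $\pi_1(\cG)$, and $m\mapsto g_vmg_v^{-1}$ embeds $M_v$ in $\pi_1(\cG)$. We call $\cG$ \emph{proper} if none of the maps $\alpha_e,\omega_e$ is surjective, loops included.

The maximal cliques of a chordal graph $\G$ are the vertices of a tree in which those containing any given vertex of $\G$ span a subtree \cite{Ga}. Hence $\GG(\G)$ is the fundamental group of a proper tree of groups, with vertex groups $\GG(\kappa)$ for the maximal cliques $\kappa$, and edge groups $\GG(\kappa\cap\kappa')$. We call this the \emph{clique splitting}.

\begin{lem}\label{lem:proper}
A finitely generated subgroup $G$ of a coherent pc group is the fundamental group of a finite proper graph of finitely generated free abelian groups.
\end{lem}
\begin{proof}
Let $G$ act on the Bass--Serre tree of the clique splitting, and choose an invariant subtree with finite quotient. This gives a finite graph of groups for $G$, and $\ab$ is injective on each vertex group. Collapse edges which are not loops, and whose group equals an adjacent vertex group, until none is left.

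Suppose that $e$ is a loop at $v$ with $\alpha_e$ or $\omega_e$ surjective. The stable letter $t$ of $e$, or its inverse, conjugates $M_v$ into itself. As $\ab$ is injective on $M_v$, it follows that $t$ centralises $M_v$. At each vertex which has such a loop, delete one of them and replace $M_v$ by $M_v\times\langle t\rangle$. The result is proper.
\end{proof}

\section{Subgroups of coherent partially commutative groups}\label{sec:sub}

In this section we determine which graphs of abelian groups embed in $\GG(\G)$, when $\G$ is $C_4$ free.

\begin{defn*}
A \emph{$\G$-labelling} of a graph of groups $\cG$ consists of injective homomorphisms $\lambda_v:M_v\to\ZZ^X$, with $\supp\lambda_v(M_v)$ a clique, and singular cliques $\sigma_e$ of $\G$, such that for each edge $e$ from $u$ to $v$
\[
\lambda_u\alpha_e=\lambda_v\omega_e,\qquad
\lambda_u^{-1}(\ZZ^{\sigma_e})=\alpha_e(C_e),\qquad
\lambda_v^{-1}(\ZZ^{\sigma_e})=\omega_e(C_e).
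\]
\end{defn*}

\begin{thm}\label{thm:label}
Let $\G$ be $C_4$ free.
\begin{enumerate}
\item\label{it:suff} If a countable graph of groups $\cG$ has a $\G$-labelling, then $\pi_1(\cG)$ embeds in $\GG(\G)$.
\item\label{it:nec} If $\cG$ is a proper graph of abelian groups and $\pi_1(\cG)$ embeds in $\GG(\G)$, then $\cG$ has a $\G$-labelling.
\item If $\G$ is chordal, then a group embeds in $\GG(\G)$ if and only if it is the fundamental group of a countable graph of groups with a $\G$-labelling.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:linear}
There is an algorithm which, given a $C_4$ free graph $\G$ and a finite proper graph $\cG$ of finitely generated free abelian groups, decides whether $\pi_1(\cG)$ embeds in $\GG(\G)$.
\end{cor}
\begin{proof}
A labelling can exist only if each edge group is a direct summand of the adjacent vertex groups, so assume this. There are finitely many choices of cliques $\kappa_v$ and singular cliques $\sigma_e$. For each choice, the families of linear maps $\lambda_v:M_v\otimes\QQ\to\QQ^{\kappa_v}$ which agree along edges, and send each $C_e$ into $\QQ^{\sigma_e}$, form a computable vector space.

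We need a member of this space for which each $\lambda_v$, and each induced map $(M_v/C_e)\otimes\QQ\to\QQ^X/\QQ^{\sigma_e}$, is injective. Each of these conditions says that some maximal minor of a matrix is non-zero. As $\QQ$ is infinite, they can be met together if and only if each matrix has a maximal minor which is not identically zero on the space. This can be checked, and clearing denominators then gives a labelling.
\end{proof}

The proof of the theorem rests on two lemmas. A related analysis of centralisers for $C_4$ free graphs is used in \cite{AGH}.

\begin{lem}\label{lem:abelian}
Let $\G$ be $C_4$ free and let $M$ be an abelian subgroup of $\GG(\G)$. There is an injective homomorphism $\lambda:M\to\ZZ^X$, with $\supp\lambda(M)$ a clique, which has the following property. If $C\le M$ has non-abelian centraliser $Z$ in $\GG(\G)$, then $\lambda=\ab$ on $C$, the clique $\sigma=\cl(\supp\ab(C))$ is singular, and $\lambda^{-1}(\ZZ^\sigma)$ is central in $Z$. If $M$ is generated by conjugates of powers of vertices, then we may take $\lambda=\ab$ on $M$.
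\end{lem}
\begin{proof}
We are free to conjugate $M$.

\emph{Case I: after conjugation, $M$ contains a cyclically reduced element with a pure factor $p$ such that $|\az(p)|\ge2$.}
Then $\az(p)$ contains non-adjacent vertices $x$ and $y$. Since $\G$ is $C_4$ free, $\kappa=\lk(\az(p))$ is a clique. For $n\ne0$ and $h\in\GG(\kappa)$, the centraliser of $p^nh$ is the abelian group $\langle p\rangle\times\GG(\kappa)$, and so this group contains $M$. Define $\lambda(p^nh)=n\ab(x)+\ab(h)$. No element $p^nh$ with $n\neq0$ is conjugate to a power of a vertex, so this case does not arise if $M$ is generated by such conjugates.

\emph{Case II: every element of $M$ is conjugate into the subgroup generated by a clique.}
Choose $m\in M$ with $\kappa=\supp\ab(m)$ as large as possible, and conjugate so that $m\in\GG(\kappa)$. Then $M\le\GG(\kappa)\times\GG(\lk(\kappa))$. Suppose that $m'\in M$ has non-trivial second coordinate $h$. Applying the retraction onto $\GG(\lk(\kappa))$, we see that $h$ is conjugate into the subgroup generated by a clique, so $\ab(h)\ne0$. Then $\ab(m^nm')$ has larger support than $\ab(m)$ for large $n$, a contradiction. Hence $M\le\GG(\kappa)$, and we take $\lambda=\ab$.

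In both cases a subgroup $C$ with non-abelian centraliser lies in $\GG(\kappa)$, where $\lambda=\ab$. Put $\tau=\supp\ab(C)$. Then $Z=\GG(\st(\tau))$. As $Z$ is not abelian, $\tau$ lies in at least two maximal cliques, so $\sigma=\cl(\tau)$ is singular. In Case I both $x$ and $y$ lie in $\st(\tau)$, so $x\notin\sigma$. Thus in either case $\lambda^{-1}(\ZZ^\sigma)\le\GG(\sigma)$, and $\GG(\sigma)$ is central in $Z$.
\end{proof}

\begin{lem}\label{lem:ear}
Let $\G$ be $C_4$ free and let $\sigma$ be a singular clique. Let $\G'$ be obtained from $\G$ by adding a vertex adjacent exactly to $\sigma$. Then $\GG(\G')$ embeds in $\GG(\G)$, by a map which sends each vertex of $\G$ to a positive power of itself. Moreover $\G'$ is $C_4$ free, and every singular clique of $\G$ is singular in $\G'$.
\end{lem}
\begin{proof}
Let $Y=\lk(\sigma)$. Since $\sigma$ is singular, $Y$ is non-empty and every vertex of $Y$ has a non-neighbour in $Y$. The complement of the graph induced on $Y$ is connected, because edges from two of its components would span an induced $C_4$ in $\G$. Let $x_0,\dots,x_n$ be a walk in this complement which visits every vertex, and put
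\[
t=x_n\cdots x_1x_0x_1^{-1}\cdots x_n^{-1}.
\]
No two consecutive letters commute, so this word is reduced and $\az(t)=Y$. Hence $t$ is a vertex of $\G^e$ outside $\G$, and a vertex $z$ of $\G$ commutes with $t$ if and only if $Y\subseteq\st(z)$.

This holds for $z\in\sigma$ and fails for $z\in Y$. Any other vertex $z$ has a non-neighbour $s\in\sigma$. If $Y\subseteq\st(z)$, then $z$, $s$ and two non-adjacent vertices of $Y$ would span an induced $C_4$. So $X\cup\{t\}$ spans a copy of $\G'$ in $\G^e$, and Kim and Koberda's theorem gives the embedding.

The new vertex lies on no induced $C_4$, since its link is a clique. Every maximal clique of $\G$ is still maximal in $\G'$, which gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:label}]
1. Let $H$ be the multiple HNN extension of $\GG(\G)$ which has, for each edge $e$ of $\cG$, a stable letter $t_e$ centralising $\GG(\sigma_e)$. Regard each $\lambda_v$ as a map into $\GG(\G)$. The maps $\lambda_v$, together with $e\mapsto t_e$, define a homomorphism $\Pi\to H$. An element of a vertex group adjacent to $e$ is sent into $\GG(\sigma_e)$ only if it lies in the edge group. So a reduced path is sent to a word which is reduced in the sense of Britton's lemma. Since the $\lambda_v$ are injective, $\pi_1(\cG)$ embeds in $H$.

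If $\cG$ is finite then $H$ embeds in $\GG(\G)$, by repeated use of Lemma \ref{lem:ear}. In general, use that lemma to add two vertices for each singular clique $\sigma$. The resulting subgroup of $\GG(\G)$ is the amalgam of a copy of $\GG(\G)$ with the groups $\GG(\sigma)\times F_2$, over the groups $\GG(\sigma)$. Replace each $F_2$ by a subgroup with a basis indexed by the edges $e$ such that $\sigma_e=\sigma$. This gives a copy of $H$.

2. Regard $\pi_1(\cG)$ as a subgroup of $\GG(\G)$, and obtain $\lambda_v$ by applying Lemma \ref{lem:abelian} to $g_vM_vg_v^{-1}$. Let $e$ be an edge from $u$ to $v$. We omit the conjugation by $g_u$ from the notation. The group $C=\alpha_e(C_e)$ commutes with $M_u$ and with $eM_ve^{-1}$, and is a proper subgroup of each. No element of $M_u\setminus C$ commutes with an element of $eM_ve^{-1}\setminus C$, because their commutator is a reduced path.

So the centraliser of $C$ is not abelian, and its centre meets $M_u$ in $C$. By the lemma, $\lambda_u=\ab$ on $C$, the clique $\sigma_e=\cl(\supp\ab(C))$ is singular, and $\lambda_u^{-1}(\ZZ^{\sigma_e})=C$. The same argument applies at $v$. Since $\alpha_e(c)$ and $\omega_e(c)$ are conjugate, they have the same image under $\ab$. Hence both ends give the same clique $\sigma_e$, and $\lambda_u\alpha_e=\lambda_v\omega_e$.

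3. One direction is part \ref{it:suff}. For the other, let a subgroup of $\GG(\G)$ act on the Bass--Serre tree of the clique splitting. An element of $g\GG(\kappa)g^{-1}$ lies in $g\GG(\kappa\cap\kappa')g^{-1}$ exactly when its abelianisation lies in $\ZZ^{\kappa\cap\kappa'}$. So the restrictions of $\ab$ and the cliques $\kappa\cap\kappa'$ label the quotient graph of groups.
\end{proof}

\section{A replacement for the Extension Graph Conjecture}\label{sec:hall}

In this section we apply Theorem \ref{thm:label} to clique splittings.

\begin{thm}\label{thm:hall}
Let $\L$ be chordal and let $\G$ be $C_4$ free.
\begin{enumerate}
\item $\GG(\L)$ embeds in $\GG(\G)$ if and only if there is a Hall map from $\L$ to $\G$.
\item $\L\le\G^e$ if and only if there is a Hall map $\varphi$ from $\L$ to $\G$ with $|\varphi(v)|=1$ for all $v$.
\end{enumerate}
\end{thm}

Subgroups of coherent groups are coherent. So if $\G$ is chordal and $\GG(\L)\le\GG(\G)$ then $\L$ is chordal, and the first part of the theorem in the introduction follows.

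\begin{proof}
Let $f:\GG(\L)\to\GG(\G)$ be an embedding. For each maximal clique $K$ of $\L$, let $\lambda_K$ be given by Lemma \ref{lem:abelian} for $f(\GG(K))$. Let $K'\ne K$ be another maximal clique, and put $S=K\cap K'$. The centraliser of $\GG(S)$ contains $\GG(K\cup K')$, which is not abelian, so $\lambda_K$ and $\lambda_{K'}$ both equal $\ab$ on $f(\GG(S))$. Hence the vector $\lambda(v)=\lambda_K(f(v))$ does not depend on the choice of $K$ containing $v$. Put $\varphi(v)=\supp\lambda(v)$.

The vectors $\lambda(v)$, for $v\in K$, are linearly independent and supported on a clique, which gives (H1). Every vertex of $K\setminus K'$ has a non-neighbour in $K'$, so no element of $\GG(K)\setminus\GG(S)$ centralises $\GG(K')$. By Lemma \ref{lem:abelian}, the vectors $\lambda(v)$, for $v\in K\setminus K'$, are therefore independent modulo $\ZZ^{\cl(\varphi(S))}$. This gives (H2). If $\L\le\G^e$, we may choose $f$ to send each vertex to a power of a conjugate of a vertex. Then each $\lambda_K$ is $\ab$, and $|\varphi(v)|=1$.

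Conversely, let $\varphi$ be a Hall map, and let $\lambda(v)$ be a vector with independent indeterminates in the coordinates $\varphi(v)$ and zeros elsewhere. By Hall's marriage theorem and (H1), the matrix with rows $\lambda(v)$, for $v\in K$, has a maximal minor which is a non-zero polynomial. By (H2), so does the matrix with rows $\lambda(v)$, for $v\in K\setminus K'$, after the columns in $\sigma=\cl(\varphi(K\cap K'))$ are deleted. Give the indeterminates positive integer values at which none of these finitely many polynomials vanishes.

Then $\lambda$ defines an injection $\lambda_K:\GG(K)\to\ZZ^{\varphi(K)}$, and $\lambda_K^{-1}(\ZZ^\sigma)=\GG(K\cap K')$. The clique $\sigma$ lies in every maximal clique containing $\varphi(K)$, and by (H2) it does not contain $\varphi(K)$. So it is singular. We have thus labelled the clique splitting of $\GG(\L)$, and Theorem \ref{thm:label} gives an embedding.

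Suppose that each $\varphi(v)$ is a single vertex. The embedding constructed in the proof of Theorem \ref{thm:label} then sends $v$ to a positive power of a vertex $y_v$ of $\G^e$. Two such powers commute only if the vertices do, by the Centraliser Theorem. Hence the $y_v$ are distinct and span a copy of $\L$.
\end{proof}

\begin{cor}
It is NP-complete to decide, given chordal graphs $\L$ and $\G$, whether $\GG(\L)$ embeds in $\GG(\G)$.
\end{cor}
\begin{proof}
The maximal cliques of a chordal graph can be listed in polynomial time, and Hall's condition can be checked by finding a matching. So the problem is in NP.

Given a graph $\Delta$ with $n\ge4$ vertices, form the complete graph on $V(\Delta)$ and add, for each edge of $\Delta$, a vertex adjacent to its two ends. The result $\Sigma(\Delta)$ is chordal. We show that $\GG(\Sigma(C_n))$ embeds in $\GG(\Sigma(\Delta))$ if and only if $\Delta$ has a Hamiltonian cycle. If it has one, then $\Sigma(C_n)\le\Sigma(\Delta)$.

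Conversely, let $\varphi$ be a Hall map. By (H1), $\varphi(V(C_n))=V(\Delta)$. For each edge $S$ of $C_n$ we have $|\varphi(S)|\ge2$ by (H1), and $|\cl(\varphi(S))|\le2$ by (H2). So $\varphi(S)$ is a singular clique of size two, that is, an edge of $\Delta$. Consecutive edges of $C_n$ have different images, by (H1), so each vertex of $C_n$ is sent to a single vertex. Thus $\varphi$ maps $C_n$ onto a Hamiltonian cycle.
\end{proof}

\begin{cor}
There is an algorithm which, given a chordal graph $\G$, decides whether $\GG(\L)\le\GG(\G)$ implies $\L\le\G^e$ for all finite graphs $\L$.
\end{cor}
\begin{proof}
A counterexample is a chordal graph $\L$ which has a Hall map to $\G$, but none whose values are single vertices. A map $\varphi$ is specified by $|X|$ sets of vertices of $\L$, and the cardinalities in (H1) and (H2) need only be compared with numbers at most $|X|$. So the counterexamples are the models of a monadic second order sentence which can be computed from $\G$. They are chordal and their cliques have at most $|X|$ vertices, so they have tree-width less than $|X|$. It is decidable whether such a sentence has a finite model of tree-width below a given bound \cite{Co}.
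\end{proof}

\begin{ex}
In the counterexample of \cite{CDK}, the graph $\L$ has maximal cliques $\{c,d\}$, $\{a,d,e\}$, $\{b,e\}$, and $\G$ has maximal cliques $\{a_1,c,d\}$, $\{a_1,a_2,d,e\}$, $\{a_2,b,e\}$. Sending $a$ to $\{a_1,a_2\}$ and the other vertices to themselves is a Hall map. For any Hall map, (H2) shows that $\sigma=\cl(\varphi(d))$ and $\sigma'=\cl(\varphi(e))$ are the two non-empty singular cliques $\{a_1,d\}$ and $\{a_2,e\}$, in some order. The set $\varphi(a)$ lies in $\sigma\cup\sigma'$ by (H1), and in neither $\sigma$ nor $\sigma'$ by (H2). This recovers the result that $\GG(\L)\le\GG(\G)$ and $\L\not\le\G^e$.

Moreover, \emph{every} embedding $f:\GG(\L)\to\GG(\G)$ is distorted. Let $\varphi$ be the Hall map obtained from $f$, and let $M=f(\langle a,d,e\rangle)$. The clique $\kappa$ in the proof of Lemma \ref{lem:abelian} meets both $\sigma$ and $\sigma'$, so $\st(\kappa)=\sigma\cup\sigma'$ is a clique and Case I cannot occur. After conjugation, therefore, $M\le\GG(\sigma\cup\sigma')$ and $f(a)=zz'$, with $z\in\GG(\sigma)$ and $z'\in\GG(\sigma')$. Now $z$ is central in the centraliser of $f(d)$, so it commutes with $f(c)$. Similarly $z'$ commutes with $f(b)$. Hence
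\[
f\big((ca^nba^{-n})^n\big)=z^nf(cb)^nz^{-n}.
\]
The word $(ca^nba^{-n})^n$ is reduced and has length $2n(n+1)$, while its image has length $O(n)$.
\end{ex}

\section{A solution to the embedding problem}\label{sec:alg}

In this section we prove the following theorem.

\begin{thm}\label{thm:alg}
There is an algorithm which, given a chordal graph $\G$, a finite presentation of a group $G$ and a solution to the word problem in $G$, decides whether $G$ embeds in $\GG(\G)$. From the same description of $G$ one can also decide whether $G$ embeds in some coherent pc group.
\end{thm}

\subsection{The Alexander invariant}

Let $P$ be the quotient of $G/[G,G]$ by its torsion, and let $N$ be the kernel of the projection $\pi:G\to P$. We write $P$ additively, except inside group rings. Conjugation makes $B=N/[N,N]$ a finitely generated $\ZZ P$-module. Put $R=\QQ P$ and $B_\QQ=B\otimes\QQ$.

For $C\le P$, let $I_C$ be the ideal of $\ZZ P$, or of $R$, generated by the elements $c-1$ with $c\in C$. Let $\fm=I_P\subset R$. Write $\overline C/C$ for the torsion subgroup of $P/C$, and call $C$ \emph{isolated} if $C=\overline C$. In that case $I_C$ is prime. For a module $A$ and an ideal $I$, put $A[I]=\{a\in A: Ia=0\}$. We make the following definitions.
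\begin{itemize}
\item $\cC$ is the finite set of isolated $C\le P$ such that $I_C$ is an associated prime of $B_\QQ$.
\item For $C\in\cC$, the integer $r_C\ge1$ is the rank of $B_\QQ[I_C]$ over the domain $\QQ[P/C]$, and $W_C\subset N$ is a finite set whose image generates the $\ZZ P$-module $B[I_C]$.
\item A prime number $p$ is \emph{exceptional} if there are $C\in\cC$ and an associated prime $\fq$ of $B_\QQ$ with $I_{pC}\subseteq\fq$ and $I_C\not\subseteq\fq$, or if there are $C,C'\in\cC$ with $C'\le C+pP$ and $C'\not\le C$.
\end{itemize}
Each pair $(C,\fq)$ accounts for at most one exceptional prime, and each pair $(C,C')$ for finitely many. So we may fix non-exceptional primes $\ell$ and $q$ with
\[
\ell>2\sum_{C\in\cC}r_C\qquad\text{and}\qquad q\equiv1\pmod\ell .
\]

All these data can be computed from the presentation of $G$. Indeed, $B$ is the first homology of the $P$-cover of the presentation complex, and kernels, presentations and membership are computable for finitely generated $\ZZ P$-modules \cite{BCM}. Associated primes over $R$ are computable \cite{EHV}. Finally, if $\fp=I_C$ with $C$ isolated, then $C$ is the kernel of the map $P\to\fm/(\fp+\fm^2)$ given by $g\mapsto g-1$; so we can test whether $\fp\subseteq\fm$ has this form.

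Suppose now that $G$ embeds in a coherent pc group, and write $G=\pi_1(\cG)$ as in Lemma \ref{lem:proper}. By Theorem \ref{thm:label}, $\cG$ has a labelling. This extends to a homomorphism from $\Pi$ to a free abelian group, trivial on the edges. So the vertex groups inject into $P$, and we identify $M_v$ and $C_e$ with their images there. The labelling also shows that $M_v/C_e$ is torsion-free whenever $v$ is an end of $e$. It is non-trivial because $\cG$ is proper.

It follows that $N$ acts freely on the Bass--Serre tree of $\cG$, and $B$ is the first homology of the quotient graph. Therefore
\[
B\le E=\bigoplus_e\ZZ[P/C_e].
\]
Let $e$ be an edge from $u$ to $v$, and let $m\in M_u\setminus C_e$ and $m'\in M_v\setminus C_e$. Put
\begin{equation}\label{eq:beta}
\beta_e=xyx^{-1}y^{-1}\in N,\qquad\text{where } x=g_umg_u^{-1},\quad y=g_u\,em'e^{-1}g_u^{-1}.
\end{equation}
The elements $x$ and $y$ fix the two ends of a lift of $e$. Following the path traced by the commutator, we see that the class of $\beta_e$ lies in the summand $\ZZ[P/C_e]$, where it is a unit multiple of $(m-1)(m'-1)$.

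\begin{lem}\label{lem:module}
Suppose that $G$ embeds in a coherent pc group, and let $\cG$ be as above.
\begin{enumerate}
\item The associated primes of $B_\QQ$ contained in $\fm$ are the ideals $I_{\overline C_e}$. For $C\in\cC$, the number of edges $e$ with $\overline C_e=C$ is $r_C$.
\item No index $|\overline C_e:C_e|$ is divisible by $\ell$ or $q$.
\item If $v$ is an end of $e$, then $M_v\not\le\overline C_e+\ell P$.
\end{enumerate}
\end{lem}
\begin{proof}
The elements $m$ and $m'$ have infinite order in $P/C_e$, so $(m-1)(m'-1)$ is not a zero divisor in $\QQ[P/C_e]$. Hence the classes of the $\beta_e$ generate a copy of $E\otimes\QQ$ in $B_\QQ$. The modules $B_\QQ$ and $E\otimes\QQ$ thus embed in one another. So they have the same associated primes, and $r_C$ can be computed in $E\otimes\QQ$.

Now $\QQ[P/C_e]$ is a direct sum of modules $R/\fq$, which are Laurent polynomial rings over cyclotomic fields. There is one summand for each Galois orbit of characters of $\overline C_e/C_e$. Only the trivial character gives a prime $\fq$ contained in $\fm$, namely $I_{\overline C_e}$. This proves the first statement. If a prime $p$ divides $|\overline C_e:C_e|$, then a character of order $p$ gives a prime $\fq$ which shows that $p$ is exceptional. This proves the second.

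For the third, put $C=\overline C_e$. Suppose first that some edge $e'$ at $v$ has $C_{e'}\not\le C$. As $\ell$ is not exceptional, $\overline C_{e'}\not\le C+\ell P$. As $\ell$ does not divide $|\overline C_{e'}:C_{e'}|$, we also have $C_{e'}\not\le C+\ell P$, as required.

Otherwise every edge group at $v$ lies in $M_v\cap C$, which equals $C_e$ because $M_v/C_e$ is torsion-free. The quotient map $M_v\to M_v/C_e$ then extends to $\Pi$, by killing the edges and the other vertex groups. Its target is a non-trivial free abelian group, so it induces a homomorphism $P/C\to M_v/C_e$. An element of $M_v$ which is sent to a basis element cannot lie in $C+\ell P$.
\end{proof}

\subsection{A finite test for injectivity}

Return to an arbitrary finitely presented group $G$. Let
\[
\widetilde P=\bigoplus_{C\in\cC\cup\{0\}}P/C,
\]
and let $\iota:P\to\widetilde P$ be the diagonal map. Let $U$ be the multiple HNN extension of $\widetilde P$ which has, for each $C\in\cC$, a set $T_C$ of $r_C$ stable letters, each centralising the kernel of the projection $\widetilde P\to P/C$. Choosing a basis in each summand shows that $U$ is the pc group of a complete graph with some vertices attached along cliques. This graph is chordal.

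Let $\rho:U\to\widetilde P$ be the retraction which kills the stable letters. Its kernel acts freely on the Bass--Serre tree of $U$, so is free. Let $U$ act on $\ZZ[P/C]$ through $\rho$ and the projection to $P/C$. For $t\in T_C$ there is a derivation
\[
\partial_t:U\to\ZZ[P/C],\qquad \partial_t(gh)=\partial_t(g)+g\,\partial_t(h),
\]
which sends $t$ to $1$ and vanishes on $\widetilde P$ and on the other stable letters. It is well defined because the subgroup centralised by $t$ acts trivially.

Let $f:G\to U$ be a homomorphism. Then $\rho f$ factors through $P$; let $L_C:P\to P/C$ be its components. Also $f(N)\le\ker\rho$. So for $C\in\cC$ the formula $\delta_C(w)=(\partial_tf(w))_{t\in T_C}$ defines an additive map
\[
\delta_C:B\to\ZZ[P/C]^{r_C},\qquad\text{with }\ \delta_C(gb)=L_C(g)\,\delta_C(b)\ \text{ for } g\in P.
\]

\begin{defn*}
The homomorphism $f$ is \emph{admissible} if the following hold.
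\begin{enumerate}
\item[(A1)] For each $C\in\cC\cup\{0\}$, the map $L_C$ is congruent modulo $\ell$ to the quotient map.
\item[(A2)] For each $C\in\cC$ there is a character $\chi:P/C\to\FF_q^\times$, with $\chi^\ell=1$, such that the vectors $\chi(\delta_C(w))$, for $w\in W_C$, span $\FF_q^{r_C}$.
\end{enumerate}
\end{defn*}

Here $\chi$ is extended to a ring homomorphism $\ZZ[P/C]\to\FF_q$. The reductions of $\rho$ and the $\partial_t$ define a homomorphism from $U$ to the finite group
\begin{equation}\label{eq:finite}
\Big(\bigoplus_{C\in\cC}\FF_q[P/(C+\ell P)]^{r_C}\Big)\rtimes\widetilde P/\ell\widetilde P.
\end{equation}
Whether $f$ is admissible can be read off from the images of the generators of $G$ in this group.

\begin{prop}\label{prop:test}
If $G$ embeds in a coherent pc group, then there is an admissible homomorphism $G\to U$, and every admissible homomorphism is injective.
\end{prop}
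\begin{proof}
\emph{Existence.} Let $\cG$ be as in Lemma \ref{lem:module}. Choose a bijection $e\mapsto t_e$ from the edges of $\cG$ to the stable letters of $U$, with $t_e\in T_{\overline C_e}$. Extend $\pi$ to $\Pi$ using the retraction onto $G$, and define $f$ on $\Pi$ by
\[
f(m)=\iota\pi(m)\quad(m\in M_v),\qquad f(e)=t_e\,\iota\pi(e).
\]
This respects the relations, because $\iota(C_e)$ commutes with $t_e$. We have $\rho f=\iota\pi$, so each $L_C$ is the quotient map. Thus (A1) holds, and each $\delta_C$ is $\ZZ P$-linear.

Fix $C\in\cC$. For each of the $r_C$ edges $e$ with $\overline C_e=C$, choose the elements $m$ and $m'$ of \eqref{eq:beta} outside $C+\ell P$, by Lemma \ref{lem:module}. The characters of $P/(C+\ell P)$ can be taken to have values in $\FF_q^\times$, and any one non-zero element is killed by a proportion $1/\ell$ of them. Since $2r_C<\ell$, some character $\chi$ kills none of the chosen elements.

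The element $f(\beta_e)$ is conjugate to the commutator of $\iota(m)$ and $t_e\iota(m')t_e^{-1}$. Hence $\delta_C(\beta_e)$ has a unit multiple of $(m-1)(m'-1)$ in the coordinate $t_e$, and zero in the others. Let $\nu_e\in\ZZ P$ be the sum of a transversal for $C_e$ in $C$. The class of $\beta_e$ is fixed by $C_e$, so $\nu_e\beta_e\in B[I_C]$, and
\[
\delta_C(\nu_e\beta_e)=|C:C_e|\,\delta_C(\beta_e).
\]
As $q$ does not divide $|C:C_e|$, the vectors $\chi(\delta_C(\nu_e\beta_e))$ form a basis of $\FF_q^{r_C}$. Each $\nu_e\beta_e$ is a $\ZZ P$-linear combination of the classes of $W_C$, so (A2) holds.

\emph{Injectivity.} Let $f$ be any admissible homomorphism, with kernel $J$. By (A1), $L_0$ has non-zero determinant, so $J\le N$. The group $f(N)$ is free, so its second homology vanishes. The five term exact sequence for $N\to f(N)$ therefore identifies $D=J/[J,N]$ with a submodule of $B$. Every $\delta_C$ vanishes on $D$.

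We claim that $D_\QQ=D\otimes\QQ$ has no associated prime contained in $\fm$. By Lemma \ref{lem:module}, such a prime would be $I_C$ for some $C\in\cC$. Let $b\in D_\QQ$ have annihilator $I_C$, and put $r=r_C$. By (A2) there are $w_1,\dots,w_r\in W_C$ such that the vectors $\delta_C(w_i)$ are linearly independent over $\QQ[P/C]$. For $c\in C$ we have
\[
(L_C(c)-1)\,\delta_C(w_1)=\delta_C((c-1)w_1)=0.
\]
Since $\QQ[P/C]$ is a domain, $L_C$ kills $C$. So $L_C$ induces an endomorphism of $P/C$, which is injective by (A1). Let $\psi$ be the resulting injective endomorphism of the ring $\QQ[P/C]$.

The module $B_\QQ[I_C]$ has rank $r$, so there is a non-trivial relation $ab+\sum a_iw_i=0$ with coefficients in $\QQ[P/C]$. Applying $\delta_C$ gives $\sum\psi(a_i)\delta_C(w_i)=0$, and so every $a_i$ is zero. Then $ab=0$ with $a\ne0$, contrary to the choice of $b$. This proves the claim.

It follows that the localisation of $D_\QQ$ at $\fm$ is zero. Hence $(J/[J,G])\otimes\QQ=D_\QQ/\fm D_\QQ=0$, that is, $J/[J,G]$ is a torsion group. We finish with an argument of Stallings \cite{St}. If $J\ne1$, then $J$ has non-trivial image in some torsion-free nilpotent quotient of $G$. Let $Z_i$ be the first term of the upper central series of this quotient which contains that image. Then $J/[J,G]$ maps non-trivially to the torsion-free group $Z_i/Z_{i-1}$, a contradiction.
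\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Compute $U$ and its map to the finite group \eqref{eq:finite}. Homomorphisms $G\to U$ are the solutions in $U$ of the equations given by the relators of $G$. Admissibility restricts the images of the variables in \eqref{eq:finite} to a computable finite list. By the theorem of Diekert and Muscholl, we can therefore decide whether an admissible homomorphism exists. If none does, then $G$ does not embed in $\GG(\G)$, by Proposition \ref{prop:test}.

Otherwise find an admissible $f$ by enumeration, and run two searches in parallel. The first uses the word problems of $G$ and $U$ to look for a non-trivial element of $\ker f$. If it succeeds then $G$ does not embed in $\GG(\G)$, again by Proposition \ref{prop:test}. The second enumerates finite proper graphs $\cG$ of finitely generated free abelian groups, and looks for an isomorphism $G\cong\pi_1(\cG)$ by Tietze transformations. If it succeeds then Corollary \ref{cor:linear} decides whether $G$ embeds in $\GG(\G)$.

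One of the searches must succeed. If $f$ is not injective, the first does. If $f$ is injective, then $G$ is a subgroup of the coherent pc group $U$, and the second does, by Lemma \ref{lem:proper}.

Finally, by Proposition \ref{prop:test}, $G$ embeds in some coherent pc group if and only if it embeds in $U$, and we have just seen that this is decidable.
\end{proof}

\end{document}
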